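# Large normally hyperbolic cylinders from one change of variables and one contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard proved that a nearly integrable Hamiltonian system has, near a resonance, a normally hyperbolic cylinder whose size does not shrink with the perturbation. We give a short, self-contained proof. When the resonant velocity is used as a coordinate, the rescaled system becomes a constant linear system plus a term with small derivative, on a domain independent of the perturbation. One contraction argument then gives the cylinder, its smoothness and its hyperbolic splitting. The proof needs only $C^3$ data and a non-resonant frequency.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$ and $n=m+r$. Write $q=(q_1,q_2)\in\mathbb T^m\times\mathbb T^r$ and $p=(p_1,p_2)\in\mathbb R^m\times\mathbb R^r$. We study the flow on $\mathbb T\times\mathbb T^n\times\mathbb R^n$ of
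$$H(t,q,p)=h(p)-\varepsilon^2G(t,q,p)$$
near a momentum $p^0$ with $\partial h(p^0)=(\omega,0)$. After a translation, $p^0=0$. Put $V(q_2)=\int G(t,q_1,q_2,0)\,dt\,dq_1$, and assume:

* **(H1)** $h$ and $G$ are $C^3$.
* **(H2)** $k_0+k_1\cdot\omega\neq0$ for every nonzero $(k_0,k_1)\in\mathbb Z\times\mathbb Z^m$.
* **(H3)** $\nabla V(0)=0$, and the matrices $A=\partial^2V(0)$ and $S=\partial^2_{p_2}h(0)$ are positive definite.

Let $p_2=P(p_1)$ be the solution of $\partial_{p_2}h=0$ near $p=0$.

A compact invariant $C^1$ manifold $\mathcal M$ of a flow $\varphi^s$ is *normally hyperbolic* if the ambient tangent bundle has a continuous invariant splitting $E^-\oplus T\mathcal M\oplus E^+$ along $\mathcal M$ such that, for some $C$ and some $0\le\alpha<\beta$,
$$\|D\varphi^{s}|_{E^-}\|,\ \|D\varphi^{-s}|_{E^+}\|\le Ce^{-\beta s},\qquad \|D\varphi^{\pm s}|_{T\mathcal M}\|\le Ce^{\alpha s}\qquad(s\ge0).\tag{1}$$
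This is eventual absolute 1-normal hyperbolicity in the sense of [5]. For an open manifold to which the vector field is tangent, we follow [1, Definition 1]. Such a manifold is *normally hyperbolic* if a neighbourhood of it embeds in a compact manifold, the vector field extends there, and the embedded manifold lies in a compact normally hyperbolic invariant manifold of the extension.

**Theorem.** *Assume (H1)–(H3) and let $\kappa>0$. There are open balls $B\subset\mathbb R^m$ and $B'\subset\mathbb R^r$ centred at $0$, a neighbourhood $U$ of $0$ in $\mathbb T^r$, and $\varepsilon_0>0$ with the following property. For $0<\varepsilon<\varepsilon_0$ there is a $C^1$ map $(Q^\varepsilon,P^\varepsilon):\mathbb T\times\mathbb T^m\times B\to U\times\mathbb R^r$ whose graph*
$$\mathcal A^\varepsilon=\{q_2=Q^\varepsilon(t,q_1,p_1),\ p_2=P^\varepsilon(t,q_1,p_1)\}$$
*satisfies:*

* **(a)** *The Hamiltonian vector field is tangent to $\mathcal A^\varepsilon$.*
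* **(b)** *$\|P^\varepsilon-P\|_{C^0}\le\kappa\varepsilon$, $\ \|P^\varepsilon-P\|_{C^1}\le\kappa$ and $\|Q^\varepsilon\|_{C^1}\le\kappa/\varepsilon$.*
* **(c)** *$\mathcal A^\varepsilon$ contains every full orbit that stays in $\mathcal D=\{q_2\in U,\ p_1\in B,\ p_2\in B'\}$.*
* **(d)** *$\mathcal A^\varepsilon$ is normally hyperbolic.*
* **(e)** *$\mathcal A^\varepsilon$ is symplectic: $dp\wedge dq$ is nondegenerate on each of its sections $t=\mathrm{const}$.*

This contains Theorem 1 of Bernard [1]. That theorem assumes that $H$ is sufficiently smooth, $\omega$ is Diophantine and $\partial^2h$ is positive definite. It asserts (c) for the thinner domain with $|p_2|\le\varepsilon$ in place of $p_2\in B'$.

Two conventions of [1] need a comment.

* Hypothesis 1 there speaks of a nondegenerate maximum. This must be read as a maximum of the potential energy $-V$. The proof in [1, §4] takes $\partial^2V(0)$ positive definite, as we do, and the opposite sign gives an elliptic equilibrium.
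* We read $|p_2|\le\varepsilon$ in the normalization $p^0=0$ of that proof. If one instead keeps $p_2^0\ne0$, strict convexity gives $\partial_{p_2}h(p_1^0,0)\neq0$. Then $q_2$ drifts, and the domain contains no full orbit once $B$ and $\varepsilon$ are small.

### Previous work

Cylinders whose size tends to zero with $\varepsilon$ were known from the theory of whiskered tori; see [3] and the introduction of [1]. A size independent of $\varepsilon$ is due to Bernard [1]. To my knowledge, his is the shortest existing proof of the statement.

For $m=1$ and $C^4$ data, Bernard, Kaloshin and Zhang [2] construct cylinders along whole resonant arcs, away from finitely many additional resonances. They obtain better quantitative estimates, using a resonant normal form and an isolating block theorem. Cheng [4] and Marco [7] continue cylinders towards double resonances in three degrees of freedom. These longer constructions have further aims, which are not pursued here.

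### What is new

The contribution is the proof. In [1] the normal momentum coordinate is $p_2-P(p_1)$, and $\dot q_2$ is a nonlinear function of it with coefficients depending on $p_1$. We use the velocity $\partial_{p_2}h(p)$ instead. The unperturbed equation for $q_2$ is then exactly linear with constant coefficients, and most of the computation disappears. The table lists this and the other simplifications.

| In [1] | Here |
|---|---|
| Exact solution of a small-divisor equation | A trigonometric polynomial |
| Taylor expansions, cut off at the three scales $\varepsilon,\delta,\sqrt\delta$ | An estimate on a box independent of $\varepsilon$, extended by a composition that preserves all bounds |
| A $p_1$-dependent diagonalization by matrix square roots, through which every remainder is tracked | A constant matrix |
| The persistence theorem for noncompact normally hyperbolic manifolds, quoted | One contraction, proved in full |
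| A general theorem on symplecticity, quoted | A direct computation |

The weaker hypotheses and the $\varepsilon$-independent domain in (c) require no additional argument.

Several ingredients are borrowed. The averaging substitution and the rescaling of time and angles come from [1], and Fourier truncation is used in [2]. Mixed velocity–momentum coordinates go back to Routh. Kaloshin and Zhang [6] use them, together with a rescaling, for averaged systems with quadratic kinetic energy. The lemma in §2 is a form of the classical global centre manifold theorem, proved by the Lyapunov–Perron method (see [8]). We include its proof so that no invariant manifold theory is assumed.

Throughout, $|\cdot|$ is the maximum norm or the associated operator norm.

## 2. The contraction

**Lemma.** *Let $\Lambda$ be a real $l\times l$ matrix, diagonalizable with nonzero real eigenvalues. For $z=(c,w)\in\mathbb R^k\times\mathbb R^l$ put $Lz=(0,\Lambda w)$. There are $\eta_0,C>0$, depending only on $\Lambda$, with the following property.*

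*Let $N=(N_c,N_w)$ be a bounded $C^1$ vector field with $\eta:=\sup|DN|\le\eta_0$. Let $\mathcal M$ be the union of the full orbits of $z'=Lz+N(z)$ along which $w$ is bounded. Then $\mathcal M$ is the graph of a $C^1$ map $W:\mathbb R^k\to\mathbb R^l$ with*
$$|W|\le C\sup|N_w|,\qquad |DW|\le C\eta,$$
*and $\mathcal M$ carries a continuous invariant splitting satisfying (1).*

**Proof.** After a linear change of $w$, we have $L=\operatorname{diag}(\lambda_j)$. Choose $\gamma,\ell>0$ with $3\gamma\le|\lambda_j|\le\ell-\gamma$ for all nonzero $\lambda_j$, and put $\eta_0=\gamma/7$. Let $J=[a,b]$ be one of the intervals
$$J_-=[-\ell,-2\gamma],\qquad J_0=[-\gamma,\gamma],\qquad J_+=[2\gamma,\ell].$$
Each $\lambda_j$ lies in exactly one of them, and is at distance at least $\gamma$ from every endpoint. Let $\pi_J$ be the coordinate projection onto the span $E_J$ of the axes with $\lambda_j\in J$. For continuous curves $v:\mathbb R\to\mathbb R^{k+l}$ define
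$$\mu(s)=\max(e^{as},e^{bs}),\qquad \|v\|_J=\sup_s\frac{|v(s)|}{\mu(s)},\qquad (Kv)_j(s)=\int_{s_j}^se^{\lambda_j(s-\tau)}v_j(\tau)\,d\tau,$$
where $s_j=-\infty$, $0$ or $+\infty$ according as $\lambda_j<a$, $\lambda_j\in J$ or $\lambda_j>b$.

The function $\log\mu$ has slope $a$ for $s<0$ and slope $b$ for $s>0$. So in all three cases $e^{\lambda_j(s-\tau)}\mu(\tau)\le e^{-\gamma|s-\tau|}\mu(s)$ on the range of integration. Hence $\|Kv\|_J\le\|v\|_J/\gamma$.

Let $F(s,z)$ be continuous and $\eta$-Lipschitz in $z$, with $\|F(\cdot,0)\|_J<\infty$, and let $\xi\in E_J$. A curve of finite norm solves $z'=Lz+F(s,z)$ with $\pi_Jz(0)=\xi$ if and only if
$$z=e^{sL}\xi+KF(\cdot,z).\tag{2}$$
Indeed, $Kv$ solves $z'=Lz+v$ with $\pi_Jz(0)=0$, and $e^{\lambda_js}$ has norm $1$ if $\lambda_j\in J$ and infinite norm otherwise. The right side of (2) is a contraction of ratio $\eta/\gamma\le1/7$. So (2) has a unique solution $z_\xi$ of finite norm. Subtracting two instances of (2) gives
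$$\|z_\xi-z_{\bar\xi}\|_J\le2|\xi-\bar\xi|,\qquad \operatorname{Lip}\big(\xi\mapsto z_\xi(0)-\xi\big)\le2\eta/\gamma.\tag{3}$$

*The graph.* Take $J=J_0$ and $F=N$, so that $E_J=\mathbb R^k$. By (2), the $w$-component of $z_c$ is bounded by $\sup|N_w|/\gamma$. Conversely, $c$ grows at most linearly along any orbit, so an orbit with bounded $w$ has finite norm and is one of the $z_c$. Thus $\mathcal M=\{z_c(0):c\in\mathbb R^k\}$ is the graph of a map $W$ with $|W|\le\sup|N_w|/\gamma$ and $\operatorname{Lip}W\le2\eta/\gamma$.

*The splitting.* Let $\varphi^s$ be the flow and let $x\in\mathcal M$. Take $F(s,\zeta)=DN(\varphi^sx)\zeta$, which gives the variational equation. By (3), for each of the three intervals the space
$$E_J(x)=\{\zeta:\ \|s\mapsto D\varphi^s(x)\zeta\|_J<\infty\}$$
is the graph over $E_J$ of a linear map of norm at most $2/7$, and
$$|D\varphi^s(x)\zeta|\le2\mu(s)|\zeta|\qquad(\zeta\in E_J(x),\ s\in\mathbb R).\tag{4}$$
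The three spaces are complementary, because $3\cdot\frac27<1$. They are invariant, because a time shift preserves finiteness of the norm. They are continuous in $x$, because their dimensions are constant and (4) passes to limits. Estimate (4) gives (1) with $\alpha=\gamma$ and $\beta=2\gamma$, once we know that $E_{J_0}(x)$ is the tangent space of $\mathcal M$.

*Smoothness.* Let $x=z_c(0)$, and let $c_i\to c$ with $c_i\ne c$. By (3), the vectors $(z_{c_i}(0)-x)/|c_i-c|$ are bounded. If a subsequence converges to $\zeta$, then along it
$$|D\varphi^s(x)\zeta|=\lim\frac{|z_{c_i}(s)-z_c(s)|}{|c_i-c|}\le2e^{\gamma|s|},$$
so $\zeta\in E_{J_0}(x)$. Hence $W$ is differentiable at $c$, and the graph of $DW(c)$ is $E_{J_0}(x)$. This space is continuous in $x$, so $W$ is $C^1$. ∎

## 3. Proof of the theorem

We fix a small $\delta>0$, depending only on $h$, $G$ and $\kappa$. Then we choose a function $f$ and a radius $\rho$, and finally we take $\varepsilon$ small. **Constants in $O(\cdot)$ depend only on $h$ and $G$.**

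### Step 1. The change of variables

By (H3), the map $p\mapsto(p_1,\partial_{p_2}h(p))$ is a $C^2$ diffeomorphism near its fixed point $0$. Let $\psi(u)=(u_1,\psi_2(u))$ be its inverse, and put $\Omega=\partial_{p_1}h\circ\psi$. Then
$$\partial h(\psi(u))=(\Omega(u),u_2),\qquad P(p_1)=\psi_2(p_1,0),\qquad D\psi(0)^{-1}(0,v)=(0,Sv).$$

The function $G(t,q,0)-V(q_2)$ contains only harmonics $e^{2\pi i(k_0t+k_1\cdot q_1+k_2\cdot q_2)}$ with $(k_0,k_1)\ne0$. Approximate it in $C^2$ by a Fejér mean, and divide each harmonic of that mean by $2\pi i(k_0+k_1\cdot\omega)$, which is nonzero by (H2). This gives a real trigonometric polynomial $f(t,q)$ such that
$$R:=G(t,q,0)-V-\partial_tf-\omega\cdot\partial_{q_1}f\quad\text{satisfies}\quad\|R\|_{C^2}\le\delta^2.$$

Replace $p$ by the coordinate $u$ defined by
$$p=\psi(u)+\varepsilon^2\partial_qf(t,q).\tag{5}$$
Hamilton's equations $\dot q=\partial h-\varepsilon^2\partial_pG$, $\ \dot p=\varepsilon^2\partial_qG$ become
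$$\dot q=(\Omega(u),u_2)+\varepsilon^2g,\qquad \dot u=\varepsilon^2\big((0,S\nabla V(q_2))+e\big),\tag{6}$$
where
$$\begin{aligned}
g&=\int_0^1\partial^2h\big(\psi(u)+\tau\varepsilon^2\partial_qf\big)\,\partial_qf\,d\tau-\partial_pG(t,q,p),\\
e&=D\psi(u)^{-1}\big[\partial_qG(t,q,p)-\partial_t\partial_qf-\partial_q^2f\,\dot q\big]-(0,S\nabla V(q_2)).
\end{aligned}$$
Both $g$ and $e$ are $C^1$ functions of $(t,q,u,\varepsilon)$ near the compact set $\{u=0,\ \varepsilon=0\}$. On that set $\dot q=(\omega,0)$, so the square bracket equals $\partial_q(V+R)$ and $e=D\psi(0)^{-1}\partial_qR$. By continuity there is $\rho>0$ such that
$$|e|+|\partial_{(t,q)}e|=O(\delta^2)\qquad\text{for }|u|\le2\rho,\ 0\le\varepsilon\le\rho.\tag{7}$$
On this domain $g$ and $e$ are also bounded in $C^1$, by a constant that may depend on $\delta$ but not on $\varepsilon$.

### Step 2. Applying the lemma

Lift the angles to real variables. Use the slow time $s=\varepsilon t$ and the coordinates $z=(c,w)$, where
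$$c=(\delta t,\ \delta q_1,\ u_1/\varepsilon),\qquad w=(q_2,\ u_2/\varepsilon).$$
Then (6) reads $z'=(0,\Lambda w)+N(z)$, with
$$\Lambda=\begin{pmatrix}0&\mathrm{Id}\\SA&0\end{pmatrix},\qquad
\begin{aligned}
N_c&=\big(\delta/\varepsilon,\ \ \delta\,\Omega(u)/\varepsilon+\delta\varepsilon g_1,\ \ e_1\big),\\
N_w&=\big(\varepsilon g_2,\ \ S(\nabla V(q_2)-Aq_2)+e_2\big).
\end{aligned}$$
The matrix $SA$ is self-adjoint and positive for the inner product $\langle A\cdot,\cdot\rangle$. So it has an eigenbasis $v_j$ with eigenvalues $\nu_j^2>0$. The vectors $(v_j,\pm\nu_jv_j)$ form an eigenbasis of $\Lambda$, with eigenvalues $\pm\nu_j$.

On the box $\{|q_2|\le2\delta,\ |u|\le2\rho\}$ we have, for small $\varepsilon$,
$$|N_w|=O(\delta^2),\qquad |D_zN|=O(\delta).\tag{8}$$
To check this, note that the $z$-derivatives are $\delta^{-1}\partial_{(t,q_1)}$, $\partial_{q_2}$ and $\varepsilon\partial_u$. There are four kinds of nonconstant terms.

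* The term $\delta\,\Omega(u)/\varepsilon$ has $z$-derivative $\delta D\Omega=O(\delta)$.
* The term $S(\nabla V(q_2)-Aq_2)$ is $O(\delta^2)$ and has derivative $O(\delta)$, since $V$ is $C^3$.
* By (7), $e$ is $O(\delta^2)$, and its $z$-derivative is at most $O(\delta)+\varepsilon|\partial_ue|=O(\delta)$.
* The term $\varepsilon g$ and its $z$-derivative tend to $0$ with $\varepsilon$.

We now extend $N$ to the whole space. Take a smooth $8$-periodic function $\sigma:\mathbb R\to[-2,2]$ with $|\sigma'|\le1$ and $\sigma(x)=x$ on $[-1,1]$, such as a smoothed triangle wave. In the arguments of $N$, substitute componentwise
$$q_2\mapsto\delta\,\sigma(q_2/\delta),\qquad u\mapsto\rho\,\sigma(u/\rho).$$
In the $z$-coordinates this is a $1$-Lipschitz map of the whole space into the box. So the resulting field $\tilde N$ is bounded for each $\varepsilon$ and satisfies (8) everywhere. It has period $1$ in $t$ and $q_1$, and period $8\rho$ in $u_1$. It equals $N$ on
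$$\mathcal B=\{|q_2|<\delta,\ |u|<\rho\}.$$

For small $\delta$ the lemma applies to $\tilde N$. It gives an invariant graph
$$\mathcal M=\{q_2=X(t,q_1,u_1),\ \ u_2=\varepsilon Y(t,q_1,u_1)\}$$
with
$$|(X,Y)|=O(\delta^2),\qquad|\partial_{(t,q_1)}(X,Y)|+\varepsilon|\partial_{u_1}(X,Y)|=O(\delta).\tag{9}$$
Since $\mathcal M$ is the union of all orbits with bounded $w$, it has the same periods in $(t,q_1,u_1)$ as $\tilde N$. From now on $t$ and $q_1$ are again taken modulo $1$. For small $\delta$ and $\varepsilon$, (9) gives $|X|<\delta$ and $|\varepsilon Y|<\rho$. So the part of $\mathcal M$ with $|u_1|<\rho$ lies in $\mathcal B$, where the vector field has not been modified.

### Step 3. The conclusions

Put $U=\{|q_2|<\delta\}$. Choose $B$ and $B'$ so that the closure of $B\times B'$ lies in the open set $\psi(\{|u|<\rho\})$. These choices do not depend on $\varepsilon$. By (5), $\mathcal D\subset\mathcal B$ for small $\varepsilon$. Define
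$$\mathcal A^\varepsilon=\mathcal M\cap\mathcal B\cap\{p_1\in B\}.$$

**(a) and (c).** The set $\mathcal A^\varepsilon$ is open in the invariant manifold $\mathcal M$ and lies in $\mathcal B$, which gives (a). A full orbit in $\mathcal D$ is an orbit of the modified system with bounded $w$. So it lies in $\mathcal M$, and hence in $\mathcal A^\varepsilon$.

**The graph property and (b).** On $\mathcal M\cap\mathcal B$, formula (5) reads
$$p_1=u_1+\varepsilon^2\partial_{q_1}f(t,q_1,X),\qquad p_2=\psi_2(u_1,\varepsilon Y)+\varepsilon^2\partial_{q_2}f(t,q_1,X).$$
By (9), the terms containing $f$ are at most $C_\delta\varepsilon^2$ in $C^0$ and $C_\delta\varepsilon$ in $C^1$ on all of $\mathbb T^{1+m}\times\mathbb R^m$, with $C_\delta$ independent of $\varepsilon$. So the first formula defines a diffeomorphism $(t,q_1,u_1)\mapsto(t,q_1,p_1)$ of that space, which tends to the identity in $C^1$ as $\varepsilon\to0$. For small $\varepsilon$, the condition $p_1\in B$ implies $|u_1|<\rho$. Thus $\mathcal A^\varepsilon$ is a $C^1$ graph over the whole of $\mathbb T^{1+m}\times B$, with
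$$Q^\varepsilon=X,\qquad P^\varepsilon-P=\psi_2(u_1,\varepsilon Y)-\psi_2(p_1,0)+\varepsilon^2\partial_{q_2}f,$$
where $u_1$ is regarded as a function of $(t,q_1,p_1)$.

By (9), the arguments $(u_1,\varepsilon Y)$ and $(p_1,0)$ differ by $O(\varepsilon\delta^2)$ in $C^0$ and by $O(\delta)$ in $C^1$. Since $\psi$ is $C^2$, the same bounds hold for $P^\varepsilon-P$. Estimate (9) also gives $\|Q^\varepsilon\|_{C^1}=O(\delta/\varepsilon)$. Taking $\delta$ small in terms of $\kappa$ proves (b).

**(d).** Take $u_1$ modulo $8\rho$. The modified field descends to $\mathcal T\times\mathbb R^{2r}$, where $\mathcal T$ is a torus, and the neighbourhood $\mathcal B$ of $\mathcal A^\varepsilon$ embeds in this quotient. The graph $\mathcal M$ becomes a compact invariant torus, which satisfies (1) by the lemma.

Multiply the field by $\varepsilon$ to restore the original time. Multiply it also by a compactly supported smooth function of $w$ equal to $1$ near $\mathcal M\cup\mathcal B$. It then extends by zero to the compact manifold $\mathcal T\times(\mathbb R^{2r}\cup\{\infty\})$. This is the extension required by the definition.

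**(e).** Fix $t$, and use $q_1$ and $I=u_1/\varepsilon$ as coordinates on the section. In these coordinates, (9) gives $dX,dY=O(\delta)$. Since $u=\varepsilon(I,Y)$, we also have $d(\psi_2(u))=O(\varepsilon)$. The term $\varepsilon^2\partial_qf$ in (5) contributes nothing to $dp\wedge dq$, because $\partial_q^2f$ is symmetric. So on the section
$$dp\wedge dq=du_1\wedge dq_1+d(\psi_2(u))\wedge dX=\varepsilon\big(dI\wedge dq_1+O(\delta)\big),$$
which is nondegenerate for small $\delta$. ∎

## References

1. P. Bernard, *Large normally hyperbolic cylinders in a priori stable Hamiltonian systems*, Ann. Henri Poincaré **11** (2010), 929–942; arXiv:0912.0591.
2. P. Bernard, V. Kaloshin, K. Zhang, *Arnold diffusion in arbitrary degrees of freedom and normally hyperbolic invariant cylinders*, Acta Math. **217** (2016), 1–79.
3. S. V. Bolotin, D. V. Treschev, *Remarks on the definition of hyperbolic tori of Hamiltonian systems*, Regul. Chaotic Dyn. **5** (2000), 401–412.
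4. C.-Q. Cheng, *Uniform hyperbolicity of invariant cylinder*, J. Differential Geom. **106** (2017), 1–43.
5. M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. **583**, Springer, 1977.
6. V. Kaloshin, K. Zhang, *Dynamics of the dominant Hamiltonian, with applications to Arnold diffusion*, arXiv:1410.1844.
7. J.-P. Marco, *Chains of compact cylinders for cusp-generic nearly integrable convex systems on $\mathbb A^3$*, arXiv:1602.02399.
8. A. Vanderbauwhede, *Centre manifolds, normal forms and elementary bifurcations*, Dynamics Reported **2** (1989), 89–169.
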